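\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bbp{\mathbb P}
\def\bbz{\mathbb Z}
\def\bbf{\mathbb F}
\def\Gal{\mathrm{Gal}}
\def\sep{\mathrm{sep}}
\def\hyp{\mathrm{hyp}}

\begin{document}

\title[Lower bounds on modular invariants]{Lower bounds on the modular invariants of hyperelliptic fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\,S\to B$ be a non-isotrivial hyperelliptic fibration of genus $g$ in characteristic $p\neq 2$.
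We prove that its modular invariants satisfy
$\lambda(f)\geq \frac{g}{8(g+1)^2(2g+1)}$ and $\delta(f)\geq \frac{1}{2g(g+1)^2}$.
These bounds are attained if and only if $g+1$ is a power of $p$, and we describe the fibrations attaining them.
Our examples also show that the question of Liu and Tan on a lower bound for $\lambda(f)$ independent of the genus has a negative answer in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
The ground field $k$ is algebraically closed of characteristic $p\geq 0$.
Let $f:\,S\to B$ be a fibration of a smooth projective surface, with smooth general fiber of genus $g\geq 2$.
Its \emph{modular invariants} $\lambda(f)$, $\delta(f)$ and $\kappa(f)$ are the degrees of the Hodge class $\lambda$, the boundary class $\delta$ and the class $\kappa=12\lambda-\delta$ under the moduli map
$$B\longrightarrow \overline{M}_g.$$
The first of them is the stable Faltings height of the generic fiber.

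If $f$ is not isotrivial, then $\lambda(f)$ and $\kappa(f)$ are positive.
They are integers when $f$ is semistable, but only rational numbers in general, and one would like to know how small they can be.
Liu and Tan \cite{LT22} studied the sharp lower bounds over $\mathbb C$, and raised the second part of the following question there \cite[Question\,1.8]{LT22}.

\begin{question}\label{question}
What are the sharp lower bounds on the modular invariants of non-isotrivial fibrations of genus $g$?
Does the sharp lower bound on $\lambda(f)$ have a positive lower limit as $g\to\infty$?
\end{question}

Over $\mathbb C$, the number $\kappa(f)$ is the volume of the foliation defined by $f$ \cite{LuT24}.
The second part is then a special case of the question of Hacon and Langer \cite{HL21} on volumes of foliated surfaces; see also \cite{GHL26}.
The results known to us all concern complex fibrations.

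\begin{enumerate}
\item For $g=2$, Liu and Tan \cite{LT22} obtained the sharp bounds $\lambda(f)\geq \frac1{60}$, $\kappa(f)\geq \frac1{15}$ and $\delta(f)\geq\frac1{12}$. The case $g=3$ is treated in \cite{G3}.\vspace{2mm}

\item For $g\geq 4$ and $\delta(f)>0$, they showed that $\delta(f)\geq \frac{1}{4g^2}$ and $\kappa(f)\geq \frac{g-1}{4g^2(2g+1)}$.\vspace{2mm}

\item For hyperelliptic $f$ of any genus, L\"u and Zhang \cite{LZ26} proved that $\kappa(f)\geq \frac1{15}$. Thus the second part of Question \ref{question} has an affirmative answer for complex hyperelliptic fibrations.
\end{enumerate}

In this paper we study Question \ref{question} in positive characteristic, where the monodromy of a singular fiber may be wild.
We begin with the sharp bounds for hyperelliptic fibrations.

\begin{theorem}\label{thm-lower}
Let $f:\,S\to B$ be a non-isotrivial hyperelliptic fibration of genus $g\geq 2$ in characteristic $p\neq 2$. Then
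\begin{equation}\label{eqn-main}
\lambda(f)\geq \frac{g}{8(g+1)^2(2g+1)},\qquad
\delta(f)\geq \frac{1}{2g(g+1)^2},
\end{equation}
and
\begin{equation}\label{eqn-kappa}
\kappa(f)\geq \frac{g-1}{2(g+1)^2(2g+1)}.
\end{equation}
If $g+1$ is a power of $p$, then both bounds in \eqref{eqn-main} are attained by the fibration over the $t$-line defined by
$$y^2=(tx^{g+1}-1)^2+x.$$
\end{theorem}

So none of the bounds displayed in (1)--(3) survives in positive characteristic.
Let $\lambda_{\hyp}(g)$ denote the infimum of $\lambda(f)$ over the non-isotrivial hyperelliptic fibrations of genus $g$ over $k$.
The examples in Section \ref{sec-example} answer the second part of Question \ref{question} as follows.

\begin{theorem}\label{thm-negative}
Suppose that $p>0$.
\begin{enumerate}
\item There is a sequence of non-isotrivial fibrations over $\bbp^1$ with $g\to\infty$ and $\lambda(f)=O(g^{-2})$.
\item If $p$ is odd, then $\lambda_{\hyp}(g)\leq \frac{p}{16g}$ for every $g\geq \frac{p+1}{2}$, and
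$$\liminf_{g\to\infty}\, g^2\lambda_{\hyp}(g)=\frac1{16}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Our examples rely on wild ramification. They leave Question \ref{question} open for non-hyperelliptic fibrations over $\mathbb C$.
For $p=2$ the fibers in Theorem \ref{thm-negative}\,(1) are cyclic trigonal curves, and we prove no lower bound in that characteristic.
The bound \eqref{eqn-kappa} is within a factor $3+\frac1g$ of the value in our example; we do not know the best constant for $\kappa(f)$.
\end{remark}

We are also interested in the fibrations for which \eqref{eqn-main} is an equality.
They occur only in the genera of Theorem \ref{thm-lower}, and in each such genus they map onto a single curve of $\overline{M}_g$.

\begin{theorem}\label{thm-equality}
Let $f$ be as in Theorem \ref{thm-lower}, and suppose that one of the inequalities in \eqref{eqn-main} is an equality.
Then $g+1$ is a power of $p$, the base $B$ is rational, and $f$ has potentially good reduction at all points but one.
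Moreover, the geometric generic fiber of $f$ has an equation
$$y^2=x^{2g+1}+\alpha x^{g+1}+\beta.$$
\end{theorem}

\vspace{2ex}
Here is the plan of the paper.
In Section \ref{sec-preliminaries} we express the modular invariants of a cyclic fibration through the distances between its branch points.
Section \ref{sec-lower} contains the proof of the lower bounds, and Section \ref{sec-equality} that of Theorem \ref{thm-equality}.
The examples are constructed in Section \ref{sec-example}, where we also prove Theorem \ref{thm-negative}.

\section{Preliminaries}\label{sec-preliminaries}
This section sets up the notation and collects known formulas.
Section \ref{sec-modular} deals with arbitrary fibrations, for which we refer to \cite{Tan10}.
Section \ref{sec-cyclic} deals with cyclic covers of the line, in the language of clusters of \cite{DDMM23}.

\subsection{The modular invariants}\label{sec-modular}
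By the semistable reduction theorem, there is a finite Galois cover $B'\to B$, say of degree $d$, such that the relatively minimal model $f':\,S'\to B'$ of the base change of $f$ is semistable. Then
$$\lambda(f)=\frac1d\deg f'_*\omega_{S'/B'},\qquad \kappa(f)=\frac1d\,\omega_{S'/B'}^2,$$
and $d\,\delta(f)$ is the total number of nodes in the fibers of $f'$.
These numbers depend only on the generic fiber of $f$.
A base change multiplies them by its degree, and they satisfy Noether's formula
\begin{equation}\label{eqn-noether}
12\lambda(f)=\kappa(f)+\delta(f).
\end{equation}
The fibration is \emph{isotrivial} if its moduli map is constant.

\subsection{Invariants of cyclic fibrations}\label{sec-cyclic}
Let $\ell\neq p$ be a prime.
We call $f$ an \emph{$\ell$-cyclic} fibration if its generic fiber has an equation $y^\ell=F(x)$, where $F\in k(B)[x]$ is separable and $N=\deg F$ is divisible by $\ell$.
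The branch locus $R\subseteq \bbp^1$ then consists of $N$ geometric points, and $2g=(\ell-1)(N-2)$.
If $p\neq 2$, every hyperelliptic fibration is $2$-cyclic with $N=2g+2$, because conics over $k(B)$ have rational points by Tsen's theorem.

Fix a coordinate on $\bbp^1$ over $k(B)$, and put $R_0=R\setminus\{\infty\}$.
For $b\in B$, let $K$ be the completion of $k(B)$ at $b$.
Let $v$ be the valuation of an algebraic closure of $K$, normalized by $v(K^*)=\bbz$.
We view $R_0$ as a subset of $K^{\sep}$.

\begin{definition}
A \emph{cluster} at $b$ is a subset $A\subseteq R_0$ with $|A|\geq 2$ of the form $R_0\cap\{x: v(x-a)\geq r\}$.
Its \emph{depth} is $d_A=\min_{a,a'\in A}v(a-a')$.
It is \emph{proper} if $A\neq R_0$.
In that case we write $A^+$ for the smallest cluster strictly containing $A$, and put $\tau_A=d_A-d_{A^+}>0$.
For $2\leq m\leq N/2$ we define
$$\sigma_m=\sum_{b\in B}\ \sum_{A}\tau_A,$$
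where $A$ runs over the proper clusters at $b$ with $|A|\in\{m,N-m\}$.
\end{definition}

Two clusters are nested or disjoint, and
\begin{equation}\label{eqn-parent}
v(a-a')=d_{A^+}\qquad\text{for } a\in A,\ a'\in A^+\setminus A.
\end{equation}
If $A$ is a minimal cluster, then $v(a-a')=d_A$ for all $a\neq a'$ in $A$.

Let $B'\to B$ be a finite cover of degree $d$ over which all points of $R$ are rational.
They extend to sections $R_1,\dots,R_N$ of a stable $N$-pointed curve $Y\to B'$ of genus zero.
A node of a fiber has \emph{thickness} $a$ if $Y$ is locally given by $\xi\eta=t^a$, with $t$ a local parameter on $B'$.
It has \emph{type} $m\leq N/2$ if it separates $m$ of the sections from the others.
We recall the description of semistable reduction for tame covers; see \cite[\S\S\,3--4]{BW17}, and \cite{DDMM23} for $\ell=2$.

\begin{lemma}\label{lem-model}
\textup{(1)} The thicknesses of the nodes of type $m$ of $Y$ add up to $d\sigma_m$.

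\textup{(2)} After enlarging $B'$, the normalization $X$ of $Y$ in the function field of $S\times_BB'$ has reduced nodal fibers, and $X\to Y$ is \'etale away from the nodes and the sections $R_i$.
Above a node of type $m$ and thickness $a$ lie $\ell$ nodes of thickness $a$ if $\ell\mid m$, and one node of thickness $a/\ell$ otherwise.
\end{lemma}

Let us explain how (1) is read off.
The components of the stable model of $(\bbp^1,R_0\cup\{\infty\})$ correspond to the clusters.
The component of $A$ has coordinate $(x-a)/\pi$, where $a\in A$ and $v(\pi)=d_A$.
It meets the component of $A^+$ in a node of thickness $\tau_A$, measured by $v$.
If $\infty\notin R$, we have to forget the marking $\infty$.
This either preserves all nodes, or removes the node of a cluster with $N-1$ elements, or merges the nodes of two complementary clusters and adds their thicknesses.

Put $\psi_i=-R_i^2=\omega_{Y/B'}\cdot R_i$, and
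\begin{equation}\label{eqn-weight}
w(m)=\left\{\begin{aligned}
&\frac{m(N-m)}{N-1}, &\quad&\text{if }\ell\mid m;\\
&\frac{(m-1)(N-m-1)}{N-1}=\frac{m(N-m)}{N-1}-1, &&\text{if }\ell\nmid m.
\end{aligned}\right.
\end{equation}
Note that $w(m)=w(N-m)$.
For $\ell=2$, the formulas below go back to Cornalba--Harris \cite{CH88} and Xiao \cite{Xiao91}.
We include the usual computation (compare \cite[Prop\,3.3]{LZ26}), which works whenever $\ell\neq p$.

\begin{proposition}\label{prop-formula}
Let $f$ be an $\ell$-cyclic fibration of genus $g\geq 2$. Then
\begin{align}
\frac1d\sum_{i=1}^N\psi_i&=\sum_m\frac{m(N-m)}{N-1}\,\sigma_m,\label{eqn-psi}\\
\kappa(f)&=\sum_m\left(\frac{\ell^2-1}{\ell}\cdot\frac{m(N-m)}{N-1}-\ell\right)\sigma_m,\label{eqn-k}\\
\delta(f)&=\sum_m\frac{\gcd(\ell,m)^2}{\ell}\,\sigma_m,\qquad
\lambda(f)=\frac{\ell^2-1}{12\ell}\sum_m w(m)\,\sigma_m.\label{eqn-dl}
\end{align}
\end{proposition}

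\begin{proof}
The minimal resolution $\widetilde Y\to Y$ is crepant.
Its fibers are reduced trees of rational curves, with $d\sigma_m$ nodes of type $m$ in all.
An end component of a reducible fiber is a $(-1)$-curve.
Hence $\widetilde Y$ arises from a $\bbp^1$-bundle by $d\sum_m\sigma_m$ blow-ups, and $\omega_{Y/B'}^2=-d\sum_m\sigma_m$.

Fix $i\neq j$.
In each fiber, first contract the components outside the chain joining $R_i$ to $R_j$, and then contract this chain to its last component, starting from $R_i$.
Each step of the second kind raises $R_i^2$ by one.
We end with two disjoint sections of a $\bbp^1$-bundle, whose self-intersections are opposite.
So $\psi_i+\psi_j$ is the number of nodes in the fibers of $\widetilde Y$ that separate $R_i$ from $R_j$.
Summing over all pairs gives \eqref{eqn-psi}.

Take $B'$ and $X$ as in Lemma \ref{lem-model}\,(2), and put $\theta=1-\frac1\ell$.
Then $\omega_{X/B'}$ is the pullback of $\omega_{Y/B'}+\theta\sum R_i$.
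This class has non-negative degree on every vertical curve, since $\theta\geq\frac12$ and an end component of a fiber of $Y$ meets at least two sections.
Thus the minimal resolution of $X$, which is crepant, is semistable and relatively minimal. Therefore
$$d\,\kappa(f)=\ell\Big(\omega_{Y/B'}^2+(2\theta-\theta^2)\sum_i\psi_i\Big),$$
which is \eqref{eqn-k}.
The formula for $\delta(f)$ follows from Lemma \ref{lem-model}, and that for $\lambda(f)$ from \eqref{eqn-noether}.
\end{proof}

\section{Lower bounds for hyperelliptic fibrations}\label{sec-lower}
In this section $p\neq 2$, and $f$ is a non-isotrivial hyperelliptic fibration.
We put $q=g+1$, so that $N=2q$, and choose the coordinate so that $\infty\notin R$.
The bounds of Theorem \ref{thm-lower} come from the following local estimate.
Note that $G=\Gal(K^{\sep}/K)$ preserves $v$ and $R$. Hence it permutes the clusters and preserves the numbers $\tau_A$.

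\begin{proposition}\label{prop-local}
Suppose that some cluster at $b$ has at most $N-2$ elements.
Then there is a minimal cluster $A$ at $b$, say with $m$ elements and $c$ conjugates under $G$, for which one of the following holds:
\begin{align}
2\leq m\leq q\qquad&\text{and}\qquad c\,\tau_A\geq \frac{1}{m(m-1)(N-m)};\label{eqn-small}\\
q<m\leq N-2\qquad&\text{and}\qquad \tau_A\geq \frac{1}{m(m-1)}.\label{eqn-large}
\end{align}
\end{proposition}

Granting this for the moment, we deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Since $M_{0,N}$ is affine and $f$ is not isotrivial, $Y\to B'$ has a singular fiber.
So Proposition \ref{prop-local} applies at some point $b$.
We use \eqref{eqn-dl} with $\ell=2$, keeping only the terms that come from the conjugates of $A$.

Assume first that \eqref{eqn-small} holds. Since $w(m)\geq\frac{(m-1)(N-m-1)}{N-1}$, we get
\begin{equation}\label{eqn-est}
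\begin{aligned}
8\lambda(f)&\geq \frac{1}{(N-1)m}\Big(1-\frac1{N-m}\Big)\geq \frac{q-1}{(2q-1)q^2},\\
2\delta(f)&\geq \frac{1}{(m-1)\,m(N-m)}\geq\frac{1}{(q-1)q^2}.
\end{aligned}
\end{equation}
In each line the middle term is strictly decreasing for $2\leq m\leq q$, and the last term is its value at $m=q$.
This is \eqref{eqn-main}.

Assume next that \eqref{eqn-large} holds.
We have $N-m\geq 2$, and $N-m\geq 3$ if $m$ is odd.
Hence $w(m)\geq\frac{2(m-1)}{N-1}$ by \eqref{eqn-weight}, and
\begin{equation}\label{eqn-strict}
\begin{aligned}
8\lambda(f)&\geq\frac{2}{(N-1)m}>\frac{1}{(2q-1)q}>\frac{q-1}{(2q-1)q^2},\\
2\delta(f)&\geq \frac{1}{2g(2g-1)}>\frac{1}{g(g+1)^2}.
\end{aligned}
\end{equation}
So \eqref{eqn-main} holds strictly in this case.

For \eqref{eqn-kappa}, put $P_m=\frac{m(N-m)}{N-1}$.
Then $P_m\geq\frac{4g}{2g+1}$ for $2\leq m\leq q$, whence
$$\frac32P_m-2\geq\frac{g-1}{2g}P_m\geq \frac{g-1}{2g}w(m).$$
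By Proposition \ref{prop-formula} this gives the slope inequality $\kappa(f)\geq\frac{4(g-1)}{g}\lambda(f)$, and \eqref{eqn-kappa} follows from \eqref{eqn-main}.
The last assertion of the theorem is the case $\ell=2$ of Example \ref{example-1}.
\end{proof}

It remains to establish the local estimate.
We will repeatedly use the following observation.
Let $L\subseteq K^{\sep}$ have degree $e$ over $K$, and let $Z\subseteq K^{\sep}$ be a finite $\Gal(K^{\sep}/L)$-stable set all of whose elements have the same finite valuation $r$.
The product of these elements lies in $L^*$, so
\begin{equation}\label{eqn-integral}
e\,|Z|\,r\in\bbz.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-local}]
(1) Suppose that there is a minimal cluster $A$ with $m\leq q$ elements.
Choose $a\in A$, and put $L=K(a)$, $e=[L:K]$ and $n=|A^+\setminus A|$.
Each conjugate of $a$ lies in a conjugate of $A$, so $e\leq cm$.
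The group $\Gal(K^{\sep}/L)$ preserves both $A\setminus\{a\}$ and $A^+\setminus A$.
Applying \eqref{eqn-integral} to their translates by $-a$, and using \eqref{eqn-parent}, we obtain
\begin{equation}\label{eqn-denominator}
e(m-1)\,d_A\in\bbz,\qquad en\,d_{A^+}\in\bbz.
\end{equation}
Thus $e(m-1)n\,\tau_A$ is a positive integer, and
\begin{equation}\label{eqn-chain}
\tau_A\geq\frac{1}{e(m-1)n}\geq\frac{1}{cm(m-1)(N-m)}.
\end{equation}
This proves \eqref{eqn-small}.

\vspace{2mm}
(2) Suppose that every minimal cluster has more than $q$ elements.
Then there is only one minimal cluster $A$.
It is $G$-stable and contained in every cluster, so $q<m\leq N-2$.
Write $r=d_A$ and $s=d_{A^+}$.
The product of the differences $a-a'$ over all $a\neq a'$ in $A$ lies in $K$, and hence
\begin{equation}\label{eqn-disc}
m(m-1)\,r\in\bbz.
\end{equation}
Moreover, the difference of two distinct elements of $A^+\setminus A$ has valuation exactly $s$; otherwise there would be a cluster disjoint from $A$.

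Fix $u\in A^+\setminus A$.
For $\gamma\in G$, let $\chi(\gamma)\in k^*$ be the residue of $\frac{\gamma u-a}{u-a}$, where $a\in A$.
It does not depend on $a$, because $r>s$.
Since $G$ acts trivially on the residue field $k$, the identity
$$\frac{\gamma\gamma' u-a}{u-a}=\gamma\left(\frac{\gamma' u-\gamma^{-1}a}{u-\gamma^{-1}a}\right)\cdot\frac{\gamma u-a}{u-a}$$
shows that $\chi$ is a homomorphism.
Its kernel is the stabilizer of $u$, as $\chi(\gamma)=1$ means $v(\gamma u-u)>s$.
So if $h$ is the number of conjugates of $u$, then $h$ is invertible in $k$ and the image of $\chi$ is the group of $h$-th roots of unity.

If $h=1$, then $u\in K$, and \eqref{eqn-integral} for the set $A-u$ gives $ms\in\bbz$.
Together with \eqref{eqn-disc}, this yields $\tau_A=r-s\geq\frac1{m(m-1)}$.

If $h>1$, let $z\in K$ be the mean of the conjugates of $u$.
The $h$-th roots of unity add up to zero, so $\frac{z-a}{u-a}$ has residue zero.
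In other words, $v(z-a)>s$ for all $a\in A$.
It follows that $v(z-u)=s$, and hence $hs\in\bbz$.
Put $\rho=\min_{a\in A}v(z-a)$, so that $s<\rho\leq r$.

(i) If $\rho<r$, then $v(z-a)=\rho$ for all $a\in A$, and $m\rho\in\bbz$ by \eqref{eqn-integral}.
By \eqref{eqn-disc}, $\tau_A>r-\rho\geq\frac{1}{m(m-1)}$.

(ii) If $\rho=r$, then $v(z-a)=r$ for all $a\in A$ with at most one exception.
So $mr$ or $(m-1)r$ is an integer by \eqref{eqn-integral}, and $\tau_A\geq\frac1{mh}$.
Finally $h\leq N-m\leq m-1$.

Hence \eqref{eqn-large} holds in all cases.
\end{proof}

The bound on $\lambda(f)$ can be restated as a bound of Hurwitz type.

\begin{corollary}
Let $f:\,S\to B$ be a non-isotrivial semistable hyperelliptic fibration of genus $g$ in characteristic $p\neq 2$.
Let $\Gamma$ be a finite group of automorphisms of $S$ which preserves the fibration and acts faithfully on $B$. Then
$$|\Gamma|\leq\frac{8(g+1)^2(2g+1)}{g}\,\deg f_*\omega_{S/B}.$$
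Equality occurs whenever $g+1$ is a power of $p$.
\end{corollary}

\begin{proof}
By Galois descent, $f$ is birational to the base change of a hyperelliptic fibration $\bar f$ over $B/\Gamma$, and $\deg f_*\omega_{S/B}=|\Gamma|\,\lambda(\bar f)$.
Apply Theorem \ref{thm-lower} to $\bar f$.
For equality, take a semistable Galois base change of the fibration given in that theorem.
\end{proof}

\section{Hyperelliptic fibrations with minimal modular invariants}\label{sec-equality}
We keep the notation of Section \ref{sec-lower}, and assume that equality holds in one of the two inequalities \eqref{eqn-main}.
Theorem \ref{thm-equality} is the combination of Proposition \ref{prop-fiber}, which determines the degeneration, and Proposition \ref{prop-generic}, which recovers the generic fiber from it.

\begin{proposition}\label{prop-fiber}
The number $q=g+1$ is a power of $p$, and there is exactly one point $b\in B$ at which $f$ does not have potentially good reduction. We have
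$$\sigma_q=\frac1{q^2(q-1)},\qquad \sigma_m=0\quad\text{for }m<q.$$
A fiber of $Y$ above $b$ has two components with $q$ markings each.
On one of them, the markings and the node form the set $\bbp^1(\bbf_q)$ in a suitable coordinate.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-model}, the points without potentially good reduction are those to which Proposition \ref{prop-local} applies.
By \eqref{eqn-est} and \eqref{eqn-strict}, each of them contributes at least the bounds \eqref{eqn-main}.
So there is only one such point $b$, and at $b$ we have equality in \eqref{eqn-small} with $m=q$.
Moreover, the conjugates of $A$ are the only clusters with at most $N-2$ elements.
This gives the numbers $\sigma_m$ and the shape of the fiber of $Y$.

Equality in \eqref{eqn-chain} means that
$$e=cq,\qquad n=q,\qquad e\,d_A-e\,d_{A^+}=\frac{1}{q(q-1)}.$$
By the first equation, the stabilizer $G_A$ of $A$ is transitive on $A$.
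By the other two and \eqref{eqn-denominator}, the denominator of $e\,d_A$ is exactly $q-1$.
Hence any $a'\in A\setminus\{a\}$ has degree at least $q-1$ over $L$, and $G_A$ is doubly transitive on $A$.

Embed $A$ in $k$ by sending $x$ to the residue of $\frac{x-a}{a'-a}$.
Then $G_A$ acts on the image through a finite group $H$ of affine transformations of $k$.
A doubly transitive group on $q\geq 3$ points is not abelian.
So the normal subgroup of translations in $H$ is non-trivial, and therefore transitive on $A$.
It follows that $p>0$ and that $q$ is a power of $p$.
The stabilizer of $0$ in $H$ is a subgroup of $k^*$ acting simply transitively on the other $q-1$ points, one of which is $1$.
Hence it is $\bbf_q^*$, and the image of $A$ is $\bbf_q$.
The node lies at $\infty$ in this coordinate.
\end{proof}

For the second step we place one branch point at infinity, and regard the coefficients of the branch polynomial as sections of line bundles on the base.
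This device is taken from \cite[Lemma\,5.2]{LZ26}, where it is attributed to Fedorchuk.

\begin{proposition}\label{prop-generic}
The curve $B$ is rational, and the geometric generic fiber of $f$ has an equation $y^2=x^{2q-1}+\alpha x^q+\beta$.
\end{proposition}

\begin{proof}
Let $B'\to B$ be a Galois cover splitting $R$, with group $\Gamma$ of order $d$.
Choose $b'\in B'$ above $b$, and a section $R_i$ meeting the component of $Y_{b'}$ singled out in Proposition \ref{prop-fiber}.
Let $\Gamma_i$ be the stabilizer of $R_i$.
The numbers $\psi_j$ are non-negative and constant on $\Gamma$-orbits.
Thus \eqref{eqn-psi} and Proposition \ref{prop-fiber} give
\begin{equation}\label{eqn-psi-i}
\frac{\psi_i}{|\Gamma_i|}\leq\frac1d\sum_j\psi_j=\frac{1}{(q-1)(2q-1)}.
\end{equation}

Contracting all vertical curves disjoint from $R_i$ turns $Y$ into a $\bbp^1$-bundle.
The other $2q-1$ sections lie in the affine bundle complementary to $R_i$.
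Since $2q-1$ is invertible in $k$, we may take their mean as the zero section.
The affine bundle then becomes a line bundle $\mathcal L$ of degree $-R_i^2=\psi_i$, and these sections are the roots of a polynomial
$$x^{2q-1}+c_2x^{2q-3}+\dots+c_{2q-1},\qquad c_j\in H^0(B',\mathcal L^{\otimes j}).$$
At $b'$, an element of $\mathrm{PGL}_2(\bbf_q)$ moves $R_i$ to $\infty$ and the node to $0$.
The roots become $0$ with multiplicity $q$ together with the elements of $\bbf_q^*$, and their sum is zero.
So the polynomial specializes to $x^{2q-1}-x^q$.
That is, $c_{q-1}(b')\neq 0$, while $c_j(b')=0$ for $j\neq q-1$.

For $j\neq q-1$, consider the rational function $\varphi_j=c_j^{\,q-1}/c_{q-1}^{\,j}$ on $B'$, which vanishes at $b'$.
It is determined by the set $R$ and its point $R_i$, so it descends to $B'/\Gamma_i$.
By \eqref{eqn-psi-i}, its degree on this quotient is at most
$$\frac{j(q-1)\psi_i}{|\Gamma_i|}\leq\frac{j}{2q-1}.$$
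If $j<2q-1$, then $\varphi_j$ is constant, and hence $c_j=0$.
This gives the required equation.
On the other hand $c_{2q-1}\neq 0$, since the generic roots are distinct.
So $\varphi_{2q-1}$ is non-constant and has degree one on $B'/\Gamma_i$.
Hence $B'/\Gamma_i$ is rational, and so is $B$.
\end{proof}

\section{Fibrations with small modular invariants}\label{sec-example}
We now assume that $p>0$ and give two series of examples.
Example \ref{example-1} shows that \eqref{eqn-main} is sharp and also covers $p=2$, while Example \ref{example-2} works in every large genus.
Both use polynomials whose derivative is a monomial, as in Abhyankar's unramified covers of the affine line \cite{Ab57}.

\begin{example}\label{example-1}
Let $q>1$ be a power of $p$, and let $\ell\neq p$ be a prime.
The $\ell$-cyclic fibration $f$ over $\bbp^1$ with generic fiber
$$y^\ell=(tx^q-1)^\ell+x$$
is non-isotrivial of genus $g=\frac{(\ell-1)(\ell q-2)}{2}$, and
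$$\lambda(f)=\frac{(\ell^2-1)\big((\ell-1)q-1\big)}{12\ell q^2(\ell q-1)},\qquad
\delta(f)=\frac{1}{\ell q^2(q-1)}.$$
\end{example}

\begin{proof}
Write $t=s^{\ell q-1}$ and $z=s^\ell x$.
Rescaling the coordinate changes neither the clusters nor the numbers $\tau_A$.
The branch points become the $N=\ell q$ roots of the monic polynomial
$$\Phi(z)=(z^q-s)^\ell+z,\qquad \Phi'(z)=1.$$
At a point with $t\neq\infty$, the roots are integral and have distinct residues. So there is no proper cluster.

At $t=\infty$ we have $v(s)=-\frac1{\ell q-1}$.
To a root $z$ attach $u=z^q-s$.
Then $z=-u^\ell$, and $(-u^\ell)^q-u=s$. Hence
$$v(u)=-\nu,\qquad\text{where }\nu=\frac{1}{\ell q(\ell q-1)}.$$
Let $z'\neq z$ be another root, with corresponding $u'$.
From $(z-z')^q=u-u'$ we get
$$q\,v(z-z')=v(u-u')\geq-\nu.$$
If this inequality is strict, then $u'/u$ has residue $1$. As $\ell\neq p$, in that case
$$v(z-z')=v(u^\ell-u'^{\,\ell})=v(u-u')-(\ell-1)\nu=q\,v(z-z')-(\ell-1)\nu.$$
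Therefore $v(z-z')$ is either $-\frac\nu q$ or $\frac{(\ell-1)\nu}{q-1}$.

Fix $z$, and let $m-1$ be the number of roots $z'$ giving the second value.
Since $\prod_{z'\neq z}(z-z')=\Phi'(z)=1$, we have
$$(m-1)\frac{\ell-1}{q-1}=\frac{\ell q-m}{q},$$
whose only solution is $m=q$.
So there are exactly $\ell$ proper clusters at $\infty$. Each has $q$ elements and
$$\tau_A=\frac{(\ell-1)\nu}{q-1}+\frac{\nu}{q}=\frac{1}{\ell q^2(q-1)}.$$
Thus $\sigma_q=\frac{1}{q^2(q-1)}$, and $\sigma_m=0$ for $m\neq q$.
The formulas now follow from \eqref{eqn-dl}, and $f$ is not isotrivial because $\lambda(f)>0$.
\end{proof}

\begin{remark}
For $\ell=2$ we have $g=q-1$, both inequalities in \eqref{eqn-main} are equalities, and
$$\kappa(f)=\frac{(g-1)(3g+1)}{2g(g+1)^2(2g+1)}.$$
If moreover $q=3$, then $\big(\lambda(f),\delta(f)\big)=\big(\frac1{180},\frac1{36}\big)=\frac1{360}(2,10)$.
In this case the fibers $y^2=(z^3-s)^2+z$ have nilpotent Cartier operator and hence are supersingular.
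Accordingly, the pair $(2,10)$ consists of the invariants of Moret-Bailly's pencil \cite{MB81} in characteristic $3$.
\end{remark}

A trinomial gives somewhat larger invariants, but with no arithmetic condition on $g$.

\begin{example}\label{example-2}
Suppose that $p$ is odd, and let $q$ be a power of $p$ with $1<q\leq 2g-1$.
Then there is a hyperelliptic fibration $f$ of genus $g$ over $\bbp^1$ with $0<\lambda(f)\leq\frac1{8q}$.
\end{example}

\begin{proof}
Put $N=2g+2$, and choose $n\in\{N-1,N\}$ prime to $p$.
Since $n$ and $n-q$ are coprime, there are integers $i,j$ with $j(n-q)-in=1$.
Let $f$ have generic fiber
$$y^2=x^n+t^ix^q+t^j.$$
The derivative of the right-hand side is $nx^{n-1}$, so there is no proper cluster at $t\neq 0,\infty$.
At $t=\infty$, rescaling $x$ turns the polynomial into $z^n+t^{-1/n}z^q+1$.
Its reduction is separable, so again there is no proper cluster.

At $t=0$, another rescaling gives $\Phi(z)=z^n+z^q+t^{1/(n-q)}$.
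It has $n-q$ roots which are units with distinct residues, and a set $A$ of $q$ roots of valuation $\nu=\frac1{q(n-q)}$.
Let $a\in A$.
For $1\leq h<q$, the coefficient of $T^h$ in $\Phi(a+T)$ has valuation at least $(n-h)\nu$, with equality for $h=1$.
The coefficient of $T^q$ is a unit.
Since $n-h\geq\frac{(n-1)(q-h)}{q-1}$, the Newton polygon shows that $v(a-a')=\frac{(n-1)\nu}{q-1}$ for all $a'\in A\setminus\{a\}$.
So $A$ is the only proper cluster, and $\tau_A=\frac{(n-1)\nu}{q-1}$.
As $q$ is odd and $3\leq q\leq N-3$, formula \eqref{eqn-dl} gives
\[0<\lambda(f)=\frac{1}{8q}\cdot\frac{n-1}{N-1}\cdot\frac{N-q-1}{n-q}\leq\frac1{8q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-negative}]
(1) Fix a prime $\ell\neq p$ and let $q\to\infty$ in Example \ref{example-1}.

(2) In Example \ref{example-2}, take for $q$ the largest power of $p$ not exceeding $2g-1$.
Then $pq\geq 2g$, so $\lambda_{\hyp}(g)\leq\frac{p}{16g}$.
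By Theorem \ref{thm-lower},
$$g^2\lambda_{\hyp}(g)\geq\frac{g^3}{8(g+1)^2(2g+1)},$$
with equality for infinitely many $g$. The right-hand side tends to $\frac1{16}$.
\end{proof}

\end{document}
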